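\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact additive complements of slightly perturbed powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{additive complement, squares, pseudo-squares, $r$-th powers, Reed--Solomon codes, Piatetski-Shapiro sequences}
\subjclass[2010]{11B13, 11B34, 11B75}

\begin{abstract}
Ruzsa and Green asked whether the squares have an additive complement for which the average number of representations tends to $1$. We prove that the answer is positive once the squares are moved by an arbitrarily slowly growing amount. Given any $\omega(m)\to\infty$, there are integers $s_m\in[m^2,m^2+\omega(m)]$ and a set $\sW$ with
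$$
\sW(N)\sim\frac4\pi\sqrt N
$$
such that every large integer has the form $s_m+w$ with $w\in\sW$, and almost every integer has exactly one such representation. The analogue holds for $\lfloor m^r\rfloor$ with any real $r>1$. We also show that the perturbation cannot always be omitted: for $r$ close to $1$, every additive complement of the sequence $\lfloor m^r\rfloor$ itself has a linear excess of representations.
\end{abstract}
\maketitle

\section{Introduction}
For a set $\sS$ of positive integers, write $\sS(x)=|\sS\cap[1,x]|$. For two such sets put
$$
f(n)=f_{\sS,\sW}(n)=\#\{(s,w)\in\sS\times\sW:n=s+w\}.
$$
The set $\sW$ is an \emph{additive complement} of $\sS$ if $f(n)\ge1$ for all large $n$. It is \emph{exact on average} if in addition
$$
\sum_{n\le N}f(n)\sim N.
$$
In that case $f(n)=1$ outside a set of density zero. For real $r>1$ let
$$
\mathcal S_r=\{\lfloor m^r\rfloor:m\in\N\},\qquad
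\kappa_r=\frac1{\Gamma(2-1/r)\Gamma(1+1/r)}.
$$

Erd\H os \cite{Erdos} asked how thin an additive complement of the squares can be, and Moser \cite{Moser} gave the first nontrivial bound. For integers $r\ge2$, Cilleruelo \cite{Cilleruelo} proved that every additive complement of $\mathcal S_r$ satisfies
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\sW(N)/N^{1-1/r}\ge\kappa_r.
\end{equation}
The constant $\kappa_2=4/\pi$ was also obtained by Habsieger \cite{Habsieger} and by Balasubramanian and Ramana \cite{BR}, and it has not been improved. Two questions ask whether it can be attained.

\begin{problem}[Ruzsa \cite{Ruzsa}]\label{pro:1}
Is some additive complement of the squares exact on average?
\end{problem}

\begin{problem}[Green, see \cite{CF}]\label{pro:2}
Is there an additive complement $\{w_1<w_2<\cdots\}$ of the squares with $w_n\sim\pi^2n^2/16$?
\end{problem}

The work on these problems has aimed at a negative answer, by bounding the excess $\sum_{n\le N}f(n)-N$ from below. For the squares, Chen and Fang \cite{CF} obtained the order $N^{1/4}\log N$, and Ding, Sun, Wang and Xia \cite{DSWX} obtained $N^{1/2}$. See \cite{DW} for Green's problem with higher powers. Ding, Krause, S\'andor, Sun and Zhang \cite{DKSSZ} reached $N^{3/4-o(1)}$ and showed that the two problems are equivalent. They were motivated by a conjecture of Cilleruelo, which predicts an excess of order at least $N$. They also proved that the excess is $\gg N^{1-1/r}$ for \emph{every} set with $\sS(x)\sim cx^{1/r}$, where $r\ge2$ is an integer.

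One might therefore expect the rate of growth alone to force a linear excess. Our main result shows that it does not. Even knowing the $m$-th term to within $\log\log\log m$ is not enough.

\begin{theorem}\label{thm:1}
Let $r>1$ be real, and let $\omega:\N\to[0,\infty)$ tend to infinity. There is a set $\sS=\{s_1<s_2<\cdots\}$ of integers with
$$
0\le s_m-\lfloor m^r\rfloor\le\omega(m)\qquad(m\ge1)
$$
that has an additive complement $\sW$ satisfying
$$
\sum_{n\le N}f_{\sS,\sW}(n)\sim N\qquad\text{and}\qquad\sW(N)\sim\kappa_rN^{1-1/r}.
$$
For every $\varepsilon>0$ there is also such a pair with $0\le s_m-\lfloor m^r\rfloor\le C(r,\varepsilon)$, if the two asymptotic formulas are replaced by
$$
\sum_{n\le N}f_{\sS,\sW}(n)\le(1+\varepsilon)N,\qquad\sW(N)\le(1+\varepsilon)\kappa_rN^{1-1/r}
$$
for all large $N$.
\end{theorem}

\begin{corollary}\label{cor:1}
For any $\omega(m)\to\infty$, Problems \ref{pro:1} and \ref{pro:2} both have positive answers for some sequence $s_m=m^2+O(\omega(m))$ in place of the squares.
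\end{corollary}

Thus the general bound of \cite{DKSSZ} cannot be raised to a linear one. Moreover, no constant larger than $\kappa_r$ in \eqref{eq:lower} is valid for all bounded perturbations of the $r$-th powers, even if $\liminf$ is replaced by $\limsup$. There is a precedent for perturbing the squares: Atkin \cite{Atkin}, answering a question of Littlewood, found a sequence $m^2+O(\log m)$ whose sumset has positive lower density.

Instead of moving the powers, we may discard some of them.

\begin{theorem}\label{thm:2}
Let $r\ge2$ be an integer and let $\omega(x)\to\infty$. There is a set $\sS$ of perfect $r$-th powers, with $\sS(x)\ge x^{1/r}/\omega(x)$ for large $x$, that has an additive complement which is exact on average. For every $\varepsilon>0$, there is a set of perfect $r$-th powers with $\sS(x)\sim cx^{1/r}$, $c>0$, that has an additive complement with $\sum_{n\le N}f(n)\le(1+\varepsilon)N$ for large $N$.
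\end{theorem}

Both theorems come from one selection result. Fix $k\in\N$. Call a set of integers \emph{$Q$-rich} if, for every modulus at most $Q$, it meets every residue class that contains a $k$-th power. Let $0<\delta<1$. Let $\varrho:[1,\infty)\to(0,\infty)$ be measurable, with $\varrho$ and $1/\varrho$ locally bounded, and regularly varying of index $-\delta$. The last condition means that $\varrho(yx)/\varrho(x)\to y^{-\delta}$ for each $y>0$. Put
$$
V(x)=\frac{\sin\pi\delta}{\pi\delta}\cdot\frac1{\varrho(x)}.
$$

\begin{theorem}\label{thm:3}
Let $x_1<x_2<\cdots$ be positive integers with $(x_{m+1}-x_m)\varrho(x_m)\to1$, and let $L_m\subset[x_m,x_{m+1})$ be nonempty sets of integers.

\textup{(i)} For every $\varepsilon>0$ there is $Q=Q(\varepsilon,\delta,k)$ with the following property. If $L_m$ is $Q$-rich for all large $m$, then one can choose $s_m\in L_m$ and an additive complement $\sW$ of $\sS=\{s_m\}$ such that, for large $N$,
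$$
\sW(N)\le(1+\varepsilon)V(N),\qquad\sum_{n\le N}f(n)\le(1+\varepsilon)N.
$$

\textup{(ii)} If, for every $Q$, the set $L_m$ is $Q$-rich for all large $m$, then one can achieve $\sW(N)\sim V(N)$ and $\sum_{n\le N}f(n)\sim N$.
\end{theorem}

Our last theorem proves a linear excess for unperturbed powers of small exponent. It shows that $\omega$ cannot be replaced by $0$ throughout the range of Theorem \ref{thm:1}. We have not tried to optimize the number $1.005$.

\begin{theorem}\label{thm:4}
For $1<r\le1.005$ there is $c(r)>0$ such that every additive complement of $\mathcal S_r$ satisfies
$$
\sum_{n\le N}f(n)-N\ge c(r)N
$$
for all sufficiently large $N$.
\end{theorem}

For these exponents, an arbitrarily slowly growing perturbation therefore changes the answer to Ruzsa's question. We do not settle Problems \ref{pro:1} and \ref{pro:2} for the unperturbed squares.

Our construction rests on the fact that the $q+1$ lines through the origin cover $\F_q^2$ almost without overlap, while any two of them are complementary. Families of complementary subspaces are a familiar tool for covering codes, for instance in Davydov's concatenating constructions; see \cite{CHLL}. Asymptotically optimal covering codes and difference bases have also been announced very recently; see \cite{Diff} and the preprints cited there. We use none of these results, although the underlying finite geometry may be related. The particular difficulty here is that one summand is prescribed up to an arbitrarily slowly growing error.

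\section{Proof of Theorem \ref{thm:3}}
The complement will be a union of short clusters. Each cluster can cover only a small proportion of the integers near a given point, and these proportions add up to about $1$. So different clusters must cover almost disjoint sets. Lemma \ref{lem:pencil} arranges this in a finite group, and Lemma \ref{lem:encode} translates the arrangement into congruence conditions.

Let $q$ be a prime and $G=\Z/(q+1)\Z$. List the lines through the origin of $\F_q^2$ as $\ell_d=\F_q\mathbf v_d$, $d\in G$, in any order. Consider the abelian group
$$
H(q)=G\times(\F_q^2)^G,
$$
whose elements we write as $(c,h)$ with $h=(h_g)_{g\in G}$. For a nonempty proper subset $D$ of $G$ define
\begin{align*}
A(D)&=\{(d,h):d\in D,\ h_g\in\ell_d\text{ for all }g\in G\},\\
B(D)&=\{(g,h):h_{g+e}\in\ell_e\text{ for all }e\in D\},\\
E(D)&=\{(c,h):h_c\in\ell_d\text{ for some }d\in D\}.
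\end{align*}
The set $B(D)$ has density $q^{-|D|}$ in $H(q)$.

\begin{lemma}\label{lem:pencil}
\textup{(a)} If $D$ runs through a partition of $G$, then the sets $E(D)$ cover $H(q)$.

\textup{(b)} The set $A(D)$ can be partitioned into sets $A$ of size $|D|q^{|D|-1}$, each satisfying $A+B(D)\supset E(D)$.

\textup{(c)} The group $H(q)$ can be partitioned into sets $A$ of size $q^{|D|}$, each satisfying $A+B(D)=H(q)$. So can $A(D')$, whenever $D'\cap D=\emptyset$.
\end{lemma}

\begin{proof}
Part (a) holds because the lines $\ell_d$ cover the plane.

For $1\le j\le q$, let $C_j\subset\F_q^G$ consist of the vectors $(F(\mathbf v_g))_{g\in G}$, where $F$ is a binary form of degree $j-1$. This is the projective Reed--Solomon code. Put $C_0=\{0\}$. A nonzero form of degree $j-1$ vanishes on at most $j-1$ of the lines. Hence $|C_j|=q^j$, and any $j$ coordinates can be prescribed arbitrarily within any coset of $C_j$.

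Identify $A(\{d\})$ with $\F_q^G$ through $y\mapsto(d,(y_g\mathbf v_d)_{g\in G})$. Subtracting this element from $(c,h)$ gives an element of $B(D)$ if and only if
\begin{equation}\label{eq:conditions}
h_{c-d+e}-y_{c-d+e}\mathbf v_d\in\ell_e\qquad(e\in D).
\end{equation}
For $e\ne d$, the condition prescribes the value of the single coordinate $y_{c-d+e}$. For $e=d$, it says that $h_c\in\ell_d$, and does not involve $y$.

If $d\in D$, then every coset of $C_{|D|-1}$ contains a solution of \eqref{eq:conditions} whenever $h_c\in\ell_d$. For each coset, take the union of its copies in the sets $A(\{d\})$, $d\in D$. These unions form the partition in (b).

If $d\notin D$, then every coset of $C_{|D|}$ contains a solution for every $(c,h)$. This gives the required partition of $A(\{d\})$, and hence of $A(D')$. Each part is a coset of a subgroup of $H(q)$. Since $D\ne G$, at least one such part exists, and its distinct translates give the partition of $H(q)$.
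\end{proof}

\begin{lemma}\label{lem:encode}
Let $H=\prod_{i=1}^j\Z/d_i\Z$ and $\zeta>0$. Let $Q$ be a product of $j$ distinct primes, all sufficiently large in terms of $d_1,\dots,d_j,\zeta,k$. There are maps
$$
\chi:\Z/Q\Z\to H,\qquad\iota:H\to\Z/Q\Z
$$
such that every value of $\iota$ is a $k$-th power and, for every $B\subset H$, the set
$$
B^*=\{n-\iota(h):n\in\Z/Q\Z,\ h\in H,\ \chi(n)-h\in B\}
$$
satisfies $|B^*|/Q\le(1+\zeta)|B|/|H|$.
\end{lemma}

\begin{proof}
It suffices to treat $B=\{b\}$. By the Chinese remainder theorem, after decreasing $\zeta$, we may assume that $H=\Z/d\Z$ and that $Q$ is prime. For $0\le n<Q$ put $\chi(n)=\lfloor dn/Q\rfloor$. For $0\le h<d$, let $\iota(h)$ be the largest $k$-th power of a nonnegative integer not exceeding $hQ/d$. If $\chi(n)-h\equiv b\pmod d$, then modulo $Q$ the integer $n-\iota(h)$ lies in
$$
\big[\,bQ/d,\ (b+1)Q/d+O_k(Q^{1-1/k})\,\big].
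$$
For large $Q$, this interval contains at most $(1+\zeta)Q/d$ integers.
\end{proof}

We use two standard facts on regular variation \cite[\S1.5]{BGT}. The convergence $\varrho(yx)/\varrho(x)\to y^{-\delta}$ is uniform on compact subsets of $(0,\infty)$. By Karamata's theorem,
\begin{equation}\label{eq:karamata}
\int_1^x\varrho(y)\,dy\sim\frac{x\varrho(x)}{1-\delta},\qquad
\frac{\sin\pi\delta}{\pi}\int_1^x\frac{dy}{y\varrho(y)}\sim V(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We prove both parts together, using a precision function $K(x)$. Let $K_0$ be a large integer. In case (i), it depends on $\varepsilon$ and $\delta$, and we put $K(x)=K_0$. In case (ii), put $K(x)=j$ on $[X_j,X_{j+1})$ for $j\ge K_0$, where $X_{K_0}=1$ and $X_{j+1}\ge j^{20}X_j$.

Objects that interact below have positions within a factor $K^5$ of each other, so their values of $K$ differ by at most $1$. The notation $O_K(1)$ means a bound depending only on $\delta$, $k$ and the local value of $K$. We shall impose finitely many conditions of the form ``the position is large in terms of $K$''. They are met by taking the numbers $X_j$, $j>K_0$, and the starting point $t_0$ below sufficiently large. This is not circular, because the bounds $O_K(1)$ do not depend on these choices. In particular, we may assume that each of these bounds is $x^{o(1)}$ at position $x$.

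\medskip
\emph{Step 1. Sites, targets and weights.}
Define a sequence of \emph{sites} $u$, starting from $1$, and a sequence of \emph{targets} $t$, starting from a large integer $t_0$, by the successor rules
$$
u^+=u+\lceil u/K(u)\rceil,\qquad t^+=t+\lceil t/K(t)^3\rceil.
$$
Put
$$
J_t=[t,t^+),\qquad
\cU_t=\Big\{u:\frac t{K(t)}\le u\le t-\frac t{K(t)}\Big\},\qquad
\cT_u=\{t:u\in\cU_t\}.
$$
The interval $J_t$ will be covered by clusters placed at the sites of $\cU_t$. We discard the finitely many sites with $\cT_u=\emptyset$. Since $\cT_u\subset[u,(K(u)+1)u]$, we have $|\cT_u|\le K(u)^4$. Distinct sites of $\cU_t$ differ by at least $t/K(t)^2\ge t^+-t$. Hence
\begin{equation}\label{eq:disjoint}
\text{the intervals }J_t-u\ \ (u\in\cU_t)\text{ are pairwise disjoint.}
\end{equation}
They all lie in $[t/K(t),t]$.

Define
$$
b_u=\frac{\sin\pi\delta}\pi\cdot\frac{u^+-u}{u\varrho(u)},\qquad p_{t,u}=b_u\varrho(t-u).
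$$
By \eqref{eq:karamata},
\begin{equation}\label{eq:sumb}
\sum_{u\le x}b_u=\big(1+O(1/K(x))+o(1)\big)V(x).
\end{equation}
For $u\in\cU_t$, uniform convergence gives
$$
p_{t,u}=(1+o(1))\frac{\sin\pi\delta}\pi\Big(\frac ut\Big)^{\delta-1}\Big(1-\frac ut\Big)^{-\delta}\,\frac{u^+-u}t.
$$
Thus $p_{t,u}\gg_\delta K^{-2}$. Up to the factor $1+o(1)$, these numbers are the terms of a truncated Riemann sum, of mesh at most $2/K$, for
$$
\frac{\sin\pi\delta}\pi\int_0^1y^{\delta-1}(1-y)^{-\delta}\,dy=1.
$$
Restricting to compact subintervals of $(0,1)$ shows that $\sum_{u\in\cU_t}p_{t,u}\ge1-\eta_0(K)$, where $\eta_0(K)\to0$ as $K\to\infty$ and the function $\eta_0$ depends only on $\delta$.

Let $q_t$ be the least prime exceeding $K(t)$, $|\cU_t|$ and all the numbers $K(t)/p_{t,u}$. Then $q_t=O_K(1)$. Put $H_t=H(q_t)$. We can partition $\Z/(q_t+1)\Z$ into nonempty sets $D_{t,u}$, $u\in\cU_t$, with
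$$
|D_{t,u}|\le\Big\lceil\frac{(q_t+1)p_{t,u}}{1-\eta_0(K(t))}\Big\rceil,
$$
because these upper bounds sum to at least $q_t+1$. The parts are proper subsets, as $|\cU_t|\ge2$. Consequently there is a nonincreasing function $\eta(K)\ge1/K$, tending to $0$ and depending only on $\delta$, such that
\begin{equation}\label{eq:D}
|D_{t,u}|/q_t\le(1+\eta_u)p_{t,u},\qquad\text{where }\eta_u=\eta(K(u)).
\end{equation}

\medskip
\emph{Step 2. Cells and labels.}
The endpoints of all the intervals $J_t-u$, $u\in\cU_t$, cut $[1,\infty)$ into half-open intervals, which we call \emph{cells}. Each $J_t-u$ is a union of $O_K(1)$ cells. A site $u$ \emph{uses} a cell $I$ if $I\subset J_t-u$ for some $t\in\cT_u$. This $t$ is unique, since the intervals $J_t$ are disjoint.

Let $\cT_I$ be the union of $\cT_u$ over the sites $u$ that use $I$. For $t\in\cT_I$ define
$$
\Sigma_{I,t}=\begin{cases}A(D_{t,u})&\text{if }I\subset J_t-u\text{ for some }u\in\cU_t,\\ H_t&\text{otherwise.}\end{cases}
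$$
This is unambiguous by \eqref{eq:disjoint}. Put $\Sigma_I=\prod_{t\in\cT_I}\Sigma_{I,t}$, so that $|\Sigma_I|=O_K(1)$. Also put
$$
\beta_u=\prod_{t\in\cT_u}q_t^{-|D_{t,u}|},\qquad\theta_{t,u}=\frac{|D_{t,u}|}{q_t\beta_u}.
$$

Suppose that $I\subset J_t-u$ with $u\in\cU_t$. We claim that $\Sigma_I$ can be partitioned into sets of size $\theta_{t,u}$, called \emph{$u$-tiles}, with the following property.
\begin{quote}
$(*)$ Let $a_{t'}\in H_{t'}$ be given for all $t'\in\cT_u$, with $a_t\in E(D_{t,u})$. Then each $u$-tile contains an element $\sigma$ such that $a_{t'}-\sigma_{t'}\in B(D_{t',u})$ for all $t'\in\cT_u$.
\end{quote}
Indeed, partition the factor $\Sigma_{I,t}=A(D_{t,u})$ by Lemma \ref{lem:pencil}(b). If $t'\in\cT_u\setminus\{t\}$, then $I\not\subset J_{t'}-u$. So $\Sigma_{I,t'}$ is either $H_{t'}$ or $A(D_{t',u'})$ with $u'\ne u$, and we partition it by Lemma \ref{lem:pencil}(c) with $D=D_{t',u}$. Partition the remaining factors into single points. The products of the parts have size $\theta_{t,u}$ and satisfy $(*)$.

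Now divide the indices $m$ with $x_m\in I$ into consecutive \emph{runs} of length $|\Sigma_I|$, the last of which may be incomplete. Assign labels $\sigma(m)\in\Sigma_I$ so that each complete run receives every label once. For a site $u$, let $R_u$ be the maximum of $|\Sigma_I|$ over the cells that it uses, and put
$$
Z_u=K(u)^2R_u=O_K(1).
$$
If $u$ uses $I$, the labels divide each complete run of $I$ into $u$-tiles. Number these tiles consecutively, run after run. Let $z_u(m)\in\Z/Z_u\Z$ be the number of the tile containing $m$, and put $z_u(m)=0$ on the incomplete run.

A string of consecutive indices loses fewer than $R_u$ members at each end when we keep only its complete runs. We therefore have a second property.
\begin{quote}
$(**)$ Any $Z_u\theta_{t,u}+2R_u$ consecutive indices belonging to a cell $I\subset J_t-u$ include, for each $z\in\Z/Z_u\Z$, a whole $u$-tile on which $z_u=z$.
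\end{quote}

\medskip
\emph{Step 3. The set $\sS$ and the clusters.}
Say that the targets in $\cT_I$ and the sites using $I$ are \emph{attached} to $I$. Apply Lemma \ref{lem:encode} to each $H_t$ with $\zeta=K(t)^{-6}$, obtaining $Q_t,\chi_t,\iota_t$. Apply it to each $\Z/Z_u\Z$ with $\zeta=K(u)^{-6}$, obtaining $Q'_u,\chi'_u,\iota'_u$.

We require the moduli of objects attached to a common cell to be pairwise coprime. Each object shares a cell with $O_K(1)$ others, and each needs $O_K(1)$ primes. Choosing the least available primes for one object after another therefore makes every modulus $O_K(1)$. The product of the moduli attached to any cell is then $O_K(1)$ as well. In case (i), this last bound is the number $Q(\varepsilon,\delta,k)$.

For $x_m\in I$, choose $s_m\in L_m$ with
\begin{equation}\label{eq:sm}
\begin{aligned}
s_m&\equiv\iota_t(\sigma_t(m))\pmod{Q_t}&&(t\in\cT_I),\\
s_m&\equiv\iota'_u(z_u(m))\pmod{Q'_u}&&(u\text{ uses }I).
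\end{aligned}
\end{equation}
These congruences specify a $k$-th power residue to a modulus $O_K(1)$, so the richness of $L_m$ permits the choice. If no site uses $I$, choose $s_m\in L_m$ arbitrarily. This defines $\sS$.

Put $\lambda_u=(1+\eta_u)^2Z_ub_u/\beta_u$, so that $\lambda_u=u^{\delta+o(1)}$. Let $\sW_u$ be the set of integers $w\in[u,u+\lambda_u]$ with
$$
w\bmod Q_t\in B(D_{t,u})^*\quad(t\in\cT_u),\qquad w\bmod Q'_u\in\{0\}^*.
$$
The moduli here are pairwise coprime, since they are all attached to any cell used by $u$. The conditions define a set of period $O_K(1)$. With $K=K(u)$, its density is at most
$$
(1+K^{-6})^{K^4+1}\beta_u/Z_u\le(1+\eta_u)\beta_u/Z_u.
$$
Thus $|\sW_u|\le(1+\eta_u)^3b_u+O_K(1)$. Adding further integers of $[u,u+\lambda_u]$ if necessary, we arrange that
\begin{equation}\label{eq:size}
b_u\le|\sW_u|\le(1+\eta_u)^4b_u.
\end{equation}
The clusters are disjoint because $\lambda_u<u^+-u$.

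\medskip
\emph{Step 4. Covering.}
Let $n\in J_t$ be an integer. By Lemma \ref{lem:pencil}(a), there is $u\in\cU_t$ with $\chi_t(n)\in E(D_{t,u})$. Let $I\subset J_t-u$ be the cell containing $n-u$. Suppose first that
\begin{equation}\label{eq:inside}
[n-u-\lambda_u,\ n-u]\subset I.
\end{equation}
Write $K=K(u)$. The interval $J_t-u$ has length at most $2(t-u)/K^2$. So every gap $[x_m,x_{m+1}]$ meeting it has length at most $(1+3K^{-2})/\varrho(t-u)$. By \eqref{eq:D}, the number of gaps contained in $[n-u-\lambda_u,n-u]$ is at least
$$
\frac{\lambda_u\varrho(t-u)}{1+3K^{-2}}-2
\ge\frac{1+\eta_u}{1+3K^{-2}}Z_u\theta_{t,u}-2
\ge(1+4K^{-2})Z_u\theta_{t,u}-2.
$$
Since $Z_u=K^2R_u$ and $\theta_{t,u}\ge1$, this is at least $Z_u\theta_{t,u}+2R_u$.

By $(**)$, the indices of these gaps include a whole $u$-tile on which $z_u=\chi'_u(n)$. By $(*)$, this tile contains an index $m$ with
$$
\chi_{t'}(n)-\sigma_{t'}(m)\in B(D_{t',u})\qquad(t'\in\cT_u).
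$$
It follows from \eqref{eq:sm} that $n-s_m$ satisfies all the congruence conditions defining $\sW_u$. It also lies in $[u,u+\lambda_u]$, because $s_m\in[x_m,x_{m+1})$. Hence $n\in\sS+\sW_u$.

If \eqref{eq:inside} fails, then $n\in[a,a+\lambda_u]$, where $a=u+\min I\in J_t$. So the integers of $J_t$ not yet covered lie in $O_K(1)$ intervals $[a,a+\lambda]$ with $\lambda=t^{\delta+o(1)}$. We cover each of these separately. Let $g$ be the largest difference $s_{m+1}-s_m$ with $s_m\le s_1+\lambda$. Then $g\le\lambda^{\delta+o(1)}\le t^{\delta^2+o(1)}$, and
$$
[a,a+\lambda]\subset\sS+[a-s_1,\ a-s_1+g).
$$
Let $\sW$ consist of all the clusters $\sW_u$ and the integers in all these intervals $[a-s_1,a-s_1+g)$. Then $\sS+\sW$ contains every integer $n\ge t_0$.

\medskip
\emph{Step 5. Counting.}
There are $x^{o(1)}$ targets up to $x+s_1$. The intervals added in Step 4 therefore contribute at most $x^{\delta^2+o(1)}=o(V(x))$ elements to $\sW(x)$. By \eqref{eq:sumb} and \eqref{eq:size}, we have $\sW(x)\sim V(x)$ in case (ii). In case (i), a sufficiently large $K_0$ gives $\limsup\sW(x)/V(x)\le1+\varepsilon/2$.

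Write $M=\limsup\sW(x)/V(x)$. Since $\int_{x_m}^{x_{m+1}}\varrho(y)\,dy\to1$, equation \eqref{eq:karamata} gives $\sS(x)\sim x\varrho(x)/(1-\delta)$. By regular variation and the monotonicity of $\sW(x)$, uniformly for $0\le y\le1$ we have
$$
\sW(yN)\le\big(My^\delta+o(1)\big)V(N).
$$
Hence
\begin{align*}
\sum_{n\le N}f(n)=\sum_{\substack{s\in\sS\\ s<N}}\sW(N-s)
&\le(M+o(1))V(N)N\varrho(N)\int_0^1(1-y)^\delta y^{-\delta}\,dy\\
&=(M+o(1))N,
\end{align*}
as the integral equals $\pi\delta/\sin\pi\delta$. Since also $\sum_{n\le N}f(n)\ge N-t_0$, both parts follow.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2} and Corollary \ref{cor:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
In Theorem \ref{thm:3} take
$$
k=1,\qquad\delta=1-1/r,\qquad x_m=\lfloor m^r\rfloor,\qquad\varrho(x)=x^{-\delta}/r.
$$
The reflection formula for the gamma function gives
$$
V(x)=\frac{\sin\pi\delta}{\pi\delta(1-\delta)}\,x^\delta=\kappa_rx^{1-1/r}.
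$$
Let $L_m$ be the set of integers in $[x_m,x_{m+1})$ that do not exceed $x_m+\omega(m)$. This is a string of consecutive integers whose length tends to infinity, so part (ii) applies. For the last assertion, replace $\omega(m)$ by $Q(\varepsilon,\delta,1)$ and use part (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Take $r=2$ in Theorem \ref{thm:1}. The complement is exact on average, and $n=\sW(w_n)\sim(4/\pi)\sqrt{w_n}$ gives $w_n\sim\pi^2n^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose a nondecreasing, unbounded, slowly varying function $\Lambda:[1,\infty)\to\N$ with $\Lambda(y)\le\omega(y^r)/2$ for large $y$. A step function with sufficiently sparse jumps of size $1$ will do. Put $y_1=1$ and $y_{m+1}=y_m+\Lambda(y_m)$. Take $k=r$ and
$$
x_m=y_m^r,\qquad L_m=\{y^r:y\in\N,\ y_m\le y<y_{m+1}\},\qquad
\varrho(x)=\frac{x^{1/r-1}}{r\Lambda(x^{1/r})}.
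$$
The set $L_m$ is $\Lambda(y_m)$-rich, so Theorem \ref{thm:3}(ii) applies. The resulting set satisfies $\sS(x)\sim x^{1/r}/\Lambda(x^{1/r})$. For the second assertion, let $\Lambda$ be a constant integer that is at least $Q(\varepsilon,1-1/r,r)$, and use part (i).
\end{proof}

\section{Proof of Theorem \ref{thm:4}}
We show that two distant parts of a complement cover almost independent sets of integers. A third moment bound then shows that these sets overlap in a positive proportion of all integers.

In this section put $\gamma=1/r$, $\delta=1-\gamma\le1/201$ and $\rho=N^{-\delta}$. Thus $1/N\le\rho^{201}$. Implied constants depend only on $r$. Write $e(x)=e^{2\pi ix}$ and
$$
\vartheta_w(n)=-(n-w)^\gamma\bmod1.
$$
For a positive integer $X$, the \emph{windows of length $X$} are the intervals $(3N/4+jX,\,3N/4+(j+1)X]$ contained in $(3N/4,N]$. We write $\E_J$ for the average over the integers in a window $J$. Linearizing a power on short intervals is a standard device; see, for example, \cite{Spiegelhofer}.

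\begin{lemma}\label{lem:disc}
Let $\nu\in\{2,3\}$, and let $w_1,\dots,w_\nu\in[0,N/2]$ have mutual distances at least $\tau N$. Suppose that $\rho^{-26}\tau^{-2}\le X\le\rho^{-81}$. For a window $J$ of length $X$, let $\Delta_J$ be the normalized discrepancy, with respect to boxes, of the points $(\vartheta_{w_1}(n),\dots,\vartheta_{w_\nu}(n))$, $n\in J$. Then the mean of $\Delta_J$ over the windows is $O(\rho^4\log^3N)$.
\end{lemma}

\begin{proof}
For $\mathbf h\in\Z^\nu$ let $\phi(x)=\phi_{\mathbf h}(x)=\sum_ih_i(x-w_i)^\gamma$. The Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} gives
$$
\Delta_J\ll\rho^4+\sum_{0<\|\mathbf h\|_\infty\le\rho^{-4}}\frac{|\E_J\,e(\phi_{\mathbf h}(n))|}{\prod_i\max(1,|h_i|)}.
$$
It is enough to show that each numerator has mean $O(\rho^4)$.

On $[3N/4,N]$ we have $\phi'\ll\rho^{-3}$ and $X^2\phi''\ll\rho^{-165}/N\ll\rho^4$. Let $\|\cdot\|$ denote the distance to the nearest integer. If $J$ contains a real point $x$ with $\|\phi'(x)\|>\rho^{22}\tau^2$, then Taylor's formula and summation of a geometric series give
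$$
\E_J\,e(\phi(n))\ll(X\rho^{22}\tau^2)^{-1}+\rho^4\ll\rho^4.
$$
So it remains to prove that the set where $\|\phi'\|\le\rho^{22}\tau^2$ has measure $O(\rho^4N)$.

Write $v_i=w_i/N$ and $\phi'(Nx)=\gamma\rho\,\psi(x)$, where
$$
\psi(x)=\sum_ih_i(x-v_i)^{-\delta},\qquad3/4\le x\le1.
$$
Put $\xi_i=1/(x-v_i)$. These numbers lie in $[1,4]$ and have mutual distances at least $\tau$. We have $\psi^{(j)}(x)=c_j\sum_ih_i\xi_i^{\delta+j}$, with $c_j\ne0$ depending only on $j$ and $\delta$. Inverting a Vandermonde matrix gives
$$
\max_{1\le j\le\nu}|\psi^{(j)}(x)|\gg\tau^2.
$$

For $s>0$, a nontrivial combination of the $\nu$ functions $(x-v_i)^{-s}$ has at most $\nu-1$ zeros in $[3/4,1]$. This follows by induction from Rolle's theorem: multiplying by $(x-v_1)^s$ and differentiating gives $(x-v_1)^{s-1}$ times a combination of the functions $(x-v_i)^{-s-1}$, $i\ge2$. Thus each $\psi^{(j)}$ has $O(1)$ intervals of monotonicity. Consequently $[3/4,1]$ is a union of $O(1)$ intervals, on each of which $|\psi^{(j)}|\gg\tau^2$ for one fixed $j\in\{1,2,3\}$.

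On an interval where $|\psi^{(j)}|\ge A$, the set where $|\psi-y|\le\alpha$ has measure $O((\alpha/A)^{1/j})$, by the mean value theorem for divided differences. Hence, for each integer $l$, the set where $|\gamma\rho\psi-l|\le\rho^{22}\tau^2$ has measure $O(\rho^7)$. Only $O(\rho^{-3})$ integers $l$ occur, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Put $a=16^{-1/\delta}/4$, and let $0<\varepsilon\le a$ be small in terms of $r$. Suppose that $N$ is large and $\sum_{n\le N}f(n)\le(1+\varepsilon)N$. None of the constants below depends on $\varepsilon$.

For $aN\le y\le N/2$ we have
$$
y-o(N)\le\sW(y)\mathcal S_r(y)\le\sum_{n\le2y}f(n)\le2y+\varepsilon N+1,
$$
and so $y^\delta/2\le\sW(y)\le4y^\delta$. By the choice of $a$, both sets
$$
\sW_1=\sW\cap[1,aN],\qquad\sW_2=\sW\cap(2aN,N/2]
$$
have $\asymp\rho^{-1}$ elements.

Call $w,w'\in\sW_1\cup\sW_2$ \emph{neighbours} if $0<|w-w'|\le\rho^{27}N$. Put $g_w(n)=1$ if $n-w\in\mathcal S_r$ and $n-w'\notin\mathcal S_r$ for every neighbour $w'$ of $w$. Otherwise put $g_w(n)=0$. Let $G_i=\sum_{w\in\sW_i}g_w$. We shall prove that
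\begin{equation}\label{eq:moments}
\sum_{3N/4<n\le N}G_1G_2\gg N,\qquad\sum_{3N/4<n\le N}G_1G_2(G_1+G_2)\ll N.
\end{equation}
Both estimates use the criterion
\begin{equation}\label{eq:criterion}
n-w\in\mathcal S_r\iff\vartheta_w(n)\in\big[0,\ (n-w+1)^\gamma-(n-w)^\gamma\big).
\end{equation}
The arc on the right has length $\asymp\rho$.

\medskip
\emph{The upper bound.}
Expand the second sum in \eqref{eq:moments} into products of three functions $g_w$. A product involving two neighbours vanishes. Each remaining product involves $\nu\in\{2,3\}$ distinct elements, with mutual distances greater than $\rho^{27}N$. Apply Lemma \ref{lem:disc} with $\tau=\rho^{27}$ and $X=\lceil\rho^{-80}\rceil$. By \eqref{eq:criterion}, the sum of such a product over $n$ is
$$
\ll\rho^\nu N+\rho^4N\log^3N+X\ll\rho^\nu N.
$$
There are $O(\rho^{-\nu})$ such products, which proves the upper bound.

\medskip
\emph{The lower bound.}
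Now use windows of length $X=\lceil\rho^{-26}a^{-2}\rceil$. Fix a window $J$ and an element $w$. If $w'$ is a neighbour of $w$, then $(n-w)^\gamma-(n-w')^\gamma$ varies by $O(X\rho^{28})=O(\rho^2)$ on $J$. The arc lengths in \eqref{eq:criterion}, for $w$ and its neighbours and for $n\in J$, all equal $\lambda+O(\rho^2)$ for one number $\lambda\asymp\rho$.

Hence there are a number $\zeta\asymp\rho^2$ and shifts $\alpha_{w'}$, with $\alpha_w=0$, such that for $n\in J$
$$
\vartheta_w(n)\in\alpha_{w'}+[\zeta,\lambda-\zeta]\ \Longrightarrow\ n-w'\in\mathcal S_r\ \Longrightarrow\ \vartheta_w(n)\in\alpha_{w'}+[-\zeta,\lambda+\zeta].
$$
Here $w'$ is $w$ or a neighbour of $w$. Remove from $[\zeta,\lambda-\zeta]$ its translates by $\alpha_{w'}$ for all neighbours $w'$. All these arcs have the same length, so what remains is a single arc $\Omega_w$, possibly empty. The two implications show that
$$
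g_w(n)=1_{\Omega_w}(\vartheta_w(n))\qquad(n\in J),
$$
unless $\vartheta_w(n)$ lies within $2\zeta$ of $0$, of $\lambda$, or of an endpoint of $\Omega_w$.

Let $w_1\in\sW_1$ and $w_2\in\sW_2$, and let $\Delta_J$ be the discrepancy for this pair. By the preceding description, both $\E_J(g_{w_1}g_{w_2})$ and $\E_Jg_{w_1}\E_Jg_{w_2}$ equal $|\Omega_{w_1}||\Omega_{w_2}|+O(\rho^3+\Delta_J)$. Sum over the $O(\rho^{-2})$ pairs and apply Lemma \ref{lem:disc} with $\tau=a$. We find that
\begin{equation}\label{eq:indep}
\big|\E_J(G_1G_2)-\E_JG_1\,\E_JG_2\big|\quad\text{has mean }O(\rho)\text{ over the windows.}
\end{equation}

For each $w\in\sW_i$, the translate $w+\mathcal S_r$ has $\gg\rho X$ elements in every window. A representation $n=w+s$ with $w\in\sW_i$ is omitted from $G_i(n)$ only if $f(n)\ge2$, and then $f(n)\le2(f(n)-1)$. Thus, for some $C_1=C_1(r)>0$,
$$
\E_JG_i\ge C_1-2\,\E_J(f-1)\qquad(i=1,2).
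$$
The nonnegative quantity $\E_J(f-1)$ has mean $O(\varepsilon)$. For small $\varepsilon$, at least half of the windows therefore have both $\E_JG_1\ge C_1/2$ and $\E_JG_2\ge C_1/2$. Together with \eqref{eq:indep}, this proves the lower bound in \eqref{eq:moments}.

\medskip
Finally, $(G_1G_2)^{3/2}\le G_1G_2(G_1+G_2)$. By \eqref{eq:moments} and H\"older's inequality,
$$
\#\{3N/4<n\le N:G_1(n)G_2(n)\ne0\}\ge\frac{\big(\sum G_1G_2\big)^3}{\big(\sum(G_1G_2)^{3/2}\big)^2}\ge C_2N,
$$
where $C_2=C_2(r)>0$. All these integers have $f(n)\ge2$. This contradicts our assumption if $\varepsilon<C_2/2$ and $N$ is large.
\end{proof}

\section{Final remarks}
The argument of \cite{DKSSZ} shows that $\sum_{n\le N}f(n)(f(n)-1)\gg N$ for the sets of Theorem \ref{thm:1} with integer $r$. Our construction shows how such a second moment can coexist with an excess $o(N)$. The overlaps in Lemma \ref{lem:pencil}(a) occur only where $h_c=0$. These points have density $q^{-2}$ and are covered by all $q+1$ lines. So they contribute about $1$ to the normalized second moment, but only about $1/q$ to the first.

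The perturbation is used only in \eqref{eq:sm}, where it lets the distribution of $s_m$ in residue classes change from one cell to the next. The squares themselves have the same limiting distribution modulo a fixed integer on every long range, so the construction does not apply to them. By Theorem \ref{thm:1}, a negative solution of Problem \ref{pro:1} must use a property that an arbitrarily slowly growing perturbation can destroy, as the proof of Theorem \ref{thm:4} does through \eqref{eq:criterion}. This suggests the following question.

\begin{problem}
Is there a sequence of integers $s_m=m^2+O(1)$ with an additive complement that is exact on average?
\end{problem}

\end{document}
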